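\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cvd}{\overset{\mathrm{(d)}}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\cvn}{\underset{n\to\infty}\longrightarrow}
\newcommand{\cvm}{\underset{m\to\infty}\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\textbf{\textsc{Scaling limits of bivariate Markov chains:\\ one short proof for the three regimes}}}
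\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas and Stephenson showed that Markov chains with a non--increasing integer position, finitely many types and rare macroscopic jumps converge after rescaling, together with their absorption times, to Lamperti transforms of Markov additive processes. Their theorem has three regimes (critical, mixing and solo), which they prove by three different methods. We derive all of them from one estimate on conditional moments and a drift condition. Each regime then reduces to a computation on a single step of the chain. In particular, the mixing of types comes down to solving a finite linear system. The proof does not rely on the monotype theorem. It also allows killing in the critical regime, and it needs no additional assumption for the absorption times in the critical and mixing regimes.
\end{abstract}

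\section*{Introduction}

Consider a Markov chain $(X,J)$ on $\Z_+\times\{1,\ldots,\kappa\}$, $\kappa\geq1$, whose first coordinate, the \emph{position}, never increases. The second coordinate is the \emph{type}. When the chain starts from $(n,i)$, the position reaches its final value at a finite time $A_n$, the \emph{absorption time}. Suppose that, from position $n$, a jump of size comparable to $n$ has probability of order $n^{-\gamma}$, where $\gamma>0$. Haas and Stephenson \cite{HS18} found the limit in distribution of
\[
\left(\Big(\frac{X(\lfloor n^\gamma t\rfloor)}{n},\,t\geq0\Big),\ \frac{A_n}{n^\gamma}\right)
\]
and proved that the moments of the second coordinate converge. This paper gives a short proof of their result.

\medskip

The case of a single type is due to Haas and Miermont \cite{HM11}, and the limit is then the Lamperti transform of a subordinator. Bertoin and Kortchemski \cite{BK16} treated monotype chains that need not be monotone. With several types, the answer given in \cite{HS18} depends on the probability of changing type in one step.
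\begin{enumerate}
\item[$\bullet$] If it is of order $n^{-\gamma}$ (critical regime), a Markov additive process (MAP) takes the place of the subordinator.
\item[$\bullet$] If it is of order $n^{-\beta}$ with $\beta<\gamma$ (mixing regime), one finds a subordinator whose Laplace exponent is an average over the types.
\item[$\bullet$] If it is $o(n^{-\gamma})$ (solo regime), one finds the subordinator attached to the initial type.
\end{enumerate}
In \cite{HS18}, the critical regime is obtained by applying \cite{HM11} between type changes and gluing the pieces in the Skorokhod space. The solo regime also rests on \cite{HM11}. The mixing regime takes the most work: it uses an embedding in continuous time, a second time--change of index $\beta$, and a jump by jump coupling of the types with an ergodic chain. The absorption times are handled separately in each regime.

\medskip

We only look at the effect of one step of the chain on functions that behave like a power $m^q$ of the position $m$. This effect is known up to an error $o(m^{q-\gamma})$. On the Lamperti clock a step from $m$ lasts $m^{-\gamma}$, so the error per unit of time is $o(m^q)$. That is $o(n^q)$ \emph{uniformly over all $m\leq n$}, so small positions need no special treatment. Summing the errors gives Lemma \ref{lem:key}, which yields both tightness and the finite--dimensional limits. The test function with $q=\gamma$ also controls the absorption time. Pure powers suffice in the critical and solo regimes. In the mixing regime we use
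\[
m^q+m^{q-\gamma+\beta}h_j,
\]
where $j$ is the type and $h$ solves a $\kappa\times\kappa$ linear system.

\medskip

The ingredients have clear precedents. Power functions, the associated exponential martingales and Aldous' criterion are the tools of \cite{HM11}, and reappear in \cite{HS18}. The plan of studying the time--changed chain first, and of bounding absorption times by a Foster--Lyapunov function, is that of \cite{BK16}. Correcting a test function to average out a fast variable is the classical method of Kurtz \cite{Kurtz} and of Papanicolaou, Stroock and Varadhan \cite{PSV}. Our Hypothesis $(\mathsf H)$ is a convergence of generators in that spirit; see also \cite[Chapter 4]{EK}. Lo and Wade \cite{LW} use powers with a type--dependent correction as Lyapunov functions for walks on a half strip. What we add is the choice of test functions and the uniform estimate that make these ideas cover the three regimes at once. No theorem from the works just cited is used. We only need the formula for the matrix exponent of a MAP and the textbook facts on weak convergence listed in Section \ref{sec:facts}.

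\medskip

Theorems \ref{th:cr}, \ref{th:mix} and \ref{th:sol} below contain, respectively, Theorems 3.1--3.2, Theorems 4.1--4.2 and Theorem 5.1 of \cite{HS18} (numbered as in the arXiv version of December 2016). They also include some extensions that are mentioned there without proof. One of these, on absorption times in the mixing regime, was established later in \cite[Section 5.4]{HS21}.

\tableofcontents

\section{Markov additive processes and the Lamperti time--change}

The number $\gamma>0$ is fixed throughout. We write $\D$ for the space of c\`adl\`ag functions from $[0,\infty)$ to $[0,\infty)$, with the Skorokhod topology. Products of spaces carry the product topology.

\subsection{The matrix exponent}

Let $(\xi,K)$ be a MAP with types in $\{1,\ldots,d\}$, where $\xi$ is non--decreasing, possibly killed, and $\xi_0=0$. It is described by characteristics $(\psi_a,\lambda_{a,b},B_{a,b})$. While $K=a$, the process $\xi$ moves as a possibly killed subordinator with Laplace exponent $\psi_a$. The type jumps from $a$ to $b\neq a$ at rate $\lambda_{a,b}$, and $\xi$ then makes a jump with law $B_{a,b}$. We set $Z(t)=\e^{-\xi_t}$, with $Z=0$ after killing. For $q>0$, the \emph{matrix exponent} $F(q)$ is given by
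\[
F(q)_{a,a}=-\psi_a(q)-\sum_{b\neq a}\lambda_{a,b},\qquad
F(q)_{a,b}=\lambda_{a,b}\int\e^{-qy}B_{a,b}(\dd y)\quad(b\neq a).
\]
Let $\uu_1,\ldots,\uu_d$ be the unit \emph{row} vectors of $\R^d$, let $\one$ be the column vector of ones, and let $|\cdot|$ be the $\ell^1$ norm. Put $V^q(t)=Z(t)^q\,\uu_{K_t}$, which is $0$ after killing. Then
\begin{equation}\label{eq:MAP}
\E\big[V^q(t)\mid(\xi_r,K_r),\,r\leq s\big]=V^q(s)\,\e^{(t-s)F(q)},\qquad 0\leq s\leq t;
\end{equation}
see \cite[Proposition XI.2.2]{Asmussen}, viewing killing as a jump to an extra absorbing type. The matrices $\e^{tF(q)}$ are substochastic. Hence, for every row vector $v$ and every $t\geq0$,
\begin{equation}\label{eq:contr}
|v\,\e^{tF(q)}|\leq|v|\qquad\text{and}\qquad|v\,\e^{tF(q)}-v|\leq t\,|vF(q)|.
\end{equation}

We call the MAP \emph{non--degenerate} if $\xi_1>0$ with positive probability, whatever the initial type. All row sums of $\e^{F(\gamma)}$ are then less than $1$, so $\e^{tF(\gamma)}$ decays exponentially. Set
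\[
I=\int_0^\infty Z(t)^\gamma\,\dd t\qquad\text{and}\qquad w=\int_0^\infty\e^{tF(\gamma)}\one\,\dd t.
\]
By (\ref{eq:MAP}), $w_a$ is the mean of $I$ when $K_0=a$. So, for a non--degenerate MAP,
\begin{equation}\label{eq:w}
I<\infty\ \text{ a.s.},\qquad 0<w_a<\infty\ \text{ for all }a,\qquad F(\gamma)w=-\one.
\end{equation}

Finally, a finite measure $\mu$ on $[0,1]$ defines the Laplace exponent
\[
\psi_\mu(q)=\int_{[0,1]}\frac{1-x^q}{1-x}\,\mu(\dd x)=\mu(\{0\})+\mu(\{1\})q+\int_{(0,1)}\frac{1-x^q}{1-x}\,\mu(\dd x),\qquad q>0.
\]
Here the integrand is given the value $q$ at $x=1$, which makes it continuous on $[0,1]$.

\subsection{Continuity of the Lamperti transform}

Let $\D^\downarrow$ be the set of non--increasing $z\in\D$ with $z(0)=1$. For $z\in\D^\downarrow$ put
\[
\tau_z(t)=\int_0^tz(r)^\gamma\,\dd r,\qquad\rho_z(t)=\inf\{u:\tau_z(u)>t\},\qquad\Lambda z(t)=z(\rho_z(t)),
\]
with $\Lambda z(t)=0$ when $\rho_z(t)=\infty$. The \emph{Lamperti transform} $\Lambda z$ is the unique $y\in\D^\downarrow$ such that $y\circ\tau_z=z$, and its hitting time of $0$ is $\tau_z(\infty)$. We always write $Y=\Lambda Z$, so that $I$ is the absorption time of $Y$.

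\begin{lem}\label{lem:lamperti}
Let $z_n\to z$ in $\D^\downarrow$. Then $\tau_{z_n}\to\tau_z$ locally uniformly. If $z(t)\to0$ as $t\to\infty$, then moreover $\Lambda z_n\to\Lambda z$ in $\D$.
\end{lem}

The proof is in Section \ref{sec:prooflamperti}.

\section{A convergence criterion for the chain $(X,J)$}

\noindent\textbf{Notation.} The transition probabilities are $p_{m,j}(k,l)$, and they vanish for $k>m$. The type transition matrix at position $m$ is $P_m(j,l)=\sum_kp_{m,j}(k,l)$. We write $\pr_{m,j}$ for the law of the chain started from $(m,j)$, and $(\F_k)$ for its natural filtration. For a scalar or vector function $f$ on the state space,
\[
\Delta f(m,j)=\E_{m,j}\big[f(X(1),J(1))\big]-f(m,j).
\]
An initial type $i$ is fixed, and objects with index $n$ are considered under $\pr_{n,i}$. As in \cite{HS18}, and with $0^{-\gamma}=\infty$, we set
\begin{gather*}
A_n=\inf\{k:X(k')=X(k)\text{ for all }k'\geq k\},\qquad Y_n(t)=\frac{X(\lfloor n^\gamma t\rfloor)}n,\\
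\tau_n(t)=\inf\Big\{u:\int_0^uY_n(r)^{-\gamma}\,\dd r>t\Big\},\qquad Z_n(t)=Y_n(\tau_n(t)).
\end{gather*}
The two conclusions we want are the convergence of the position marginal,
\begin{equation}\label{C1}
(Y_n,Z_n)\cvd(Y,Z)\quad\text{in }\D^2,\tag{C1}
\end{equation}
and the joint convergence of the absorption time, with its moments,
\begin{equation}\label{C2}
\Big(Y_n,Z_n,\frac{A_n}{n^\gamma}\Big)\cvd(Y,Z,I),\qquad
\E\Big[\Big(\frac{A_n}{n^\gamma}\Big)^\alpha\Big]\cvn\E[I^\alpha]<\infty\quad\text{for all }\alpha\geq0.\tag{C2}
\end{equation}

\medskip

\noindent\textbf{The discrete clock.} Let $S_k=\sum_{l<k}X(l)^{-\gamma}$, and let $N(t)$ be the integer $k$ such that $S_k\leq t<S_{k+1}$. Since $S_{k+1}$ is $\F_k$--measurable and $S_k\geq kn^{-\gamma}$, $N(t)$ is a stopping time bounded by $tn^\gamma$. We put $\G_t=\F_{N(t)}$. The integral of $Y_n^{-\gamma}$ over $[0,kn^{-\gamma}]$ is $S_k$, so that $n^\gamma\tau_n(t)=k+(t-S_k)X(k)^\gamma$ when $N(t)=k$. It follows that
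\begin{equation}\label{eq:clock}
\lfloor n^\gamma\tau_n(t)\rfloor=N(t),\qquad Z_n(t)=\frac{X(N(t))}n,\qquad\tau_n=\tau_{Z_n},\qquad Y_n=\Lambda Z_n.
\end{equation}

\medskip

\begin{mdframed}
\textbf{Hypothesis $(\mathsf H)$.} There are a non--degenerate MAP with $d$ types and matrix exponent $F$, and a map $c:\{1,\ldots,\kappa\}\to\{1,\ldots,d\}$, with the following property. For every $q\geq\gamma$, some function $\phi_q$ on $\Z_+\times\{1,\ldots,\kappa\}$, with values in the row vectors of $\R^d$, satisfies for all $j$
\[
m^{-q}\,\phi_q(m,j)\cvm\uu_{c(j)}\qquad\text{and}\qquad m^{\gamma-q}\,\Delta\phi_q(m,j)\cvm\uu_{c(j)}F(q).
\]
\end{mdframed}

\begin{thm}\label{th:main}
Under $(\mathsf H)$, both \emph{(\ref{C1})} and \emph{(\ref{C2})} hold, the MAP being started from type $c(i)$.
\end{thm}

\subsection{Scaling limit of the time--changed position}

The discrete counterpart of $V^q$ is $V_n^q(t)=Z_n(t)^q\,\uu_{c(J(N(t)))}$. It satisfies (\ref{eq:MAP}) up to a small deterministic error.

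\begin{lem}\label{lem:key}
Assume $(\mathsf H)$ and let $q\geq\gamma$. There are constants $\eta_n\to0$ such that, for all $0\leq s\leq t$,
\[
\Big|\E\big[V_n^q(t)\mid\G_s\big]-V_n^q(s)\,\e^{(t-s)F(q)}\Big|\leq(2+t)\eta_n\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
Write $\phi=\phi_q$ and $F=F(q)$. We claim that there are constants $\eta_n\to0$ such that, for all $j$,
\begin{align}
m^\gamma\,\big|\phi(m,j)+\Delta\phi(m,j)-\phi(m,j)\,\e^{m^{-\gamma}F}\big|&\leq\eta_nn^q,\qquad1\leq m\leq n,\label{eq:step}\\
\sup_{0\leq r<m^{-\gamma}}\big|\phi(m,j)\,\e^{rF}-m^q\uu_{c(j)}\big|&\leq\eta_nn^q,\qquad0\leq m\leq n.\label{eq:edge}
\end{align}
Indeed, the left--hand sides do not depend on $n$ and are finite (by (\ref{eq:contr}) when $m=0$). They are $o(m^q)$ as $m\to\infty$, by $(\mathsf H)$ and the expansion $\e^{rF}=\Id+rF+O(r^2)$. So their maxima over $m\leq n$ are $o(n^q)$.

For $k\leq N(t)$ put
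\[
M_k=\phi(X(k),J(k))\,\e^{(t-S_k)F}.
\]
On the event $\{k<N(t)\}\in\F_k$ we have $S_{k+1}\leq t$, hence $X(k)\geq1$. Writing $(m,j)=(X(k),J(k))$, we get on this event
\[
\E[M_{k+1}-M_k\mid\F_k]=\big(\phi(m,j)+\Delta\phi(m,j)-\phi(m,j)\,\e^{m^{-\gamma}F}\big)\,\e^{(t-S_{k+1})F}.
\]
By (\ref{eq:step}) and (\ref{eq:contr}), this has norm at most $\eta_nn^q(S_{k+1}-S_k)$. Sum over $N(s)\leq k<N(t)$. Since these stopping times are bounded and $S_{N(t)}\leq t$, optional stopping gives
\[
\big|\E[M_{N(t)}\mid\G_s]-M_{N(s)}\big|\leq t\,\eta_nn^q.
\]
For $u\in\{s,t\}$, apply (\ref{eq:edge}) to the state at step $N(u)$, with $r=u-S_{N(u)}$. Together with (\ref{eq:contr}), this gives
\[
\big|M_{N(u)}-n^qV_n^q(u)\,\e^{(t-u)F}\big|\leq\eta_nn^q.
\]
The last two displays prove the lemma.
\end{proof}

\begin{prop}\label{prop:Z}
Under $(\mathsf H)$, $Z_n$ converges in distribution in $\D$ to $Z$, the MAP being started from type $c(i)$.
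\end{prop}

\begin{proof}
It suffices to show that $Z_n^\gamma$ converges in distribution to $Z^\gamma$.

\smallskip

\noindent$\bullet$ \emph{Tightness.} The process $Z_n^\gamma=V_n^\gamma\one$ is non--increasing. So Lemma \ref{lem:key} and (\ref{eq:contr}) give a constant $C$ such that, for $s\leq t$,
\[
\E\big[|Z_n(t)^\gamma-Z_n(s)^\gamma|\mid\G_s\big]=\big(V_n^\gamma(s)-\E[V_n^\gamma(t)\mid\G_s]\big)\one\leq C(t-s)+(2+t)\eta_n.
\]
If $\sigma$ is a stopping time with finitely many values, this bound applies on each event $\{\sigma=s\}$. Aldous' criterion then shows that $(Z_n^\gamma)$ is tight.

\smallskip

\noindent$\bullet$ \emph{Finite--dimensional marginals.} Let $0\leq t_1<\cdots<t_p$, let $q_1,\ldots,q_p\in\{\gamma,2\gamma,\ldots\}$ and put $\bar q_l=q_l+\cdots+q_p$. Note that
\[
Z_n(t_p)^{q_p}=V_n^{\bar q_p}(t_p)\one,\qquad Z_n(t_l)^{q_l}\,V_n^{\bar q_{l+1}}(t_l)=V_n^{\bar q_l}(t_l),\qquad V_n^{\bar q_1}(0)=\uu_{c(i)}.
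\]
Conditioning successively on $\G_{t_{p-1}},\ldots,\G_{t_1},\G_0$ and using Lemma \ref{lem:key} each time, we obtain
\[
\E\Big[\prod_{l=1}^pZ_n(t_l)^{q_l}\Big]\cvn\uu_{c(i)}\,\e^{t_1F(\bar q_1)}\,\e^{(t_2-t_1)F(\bar q_2)}\cdots\e^{(t_p-t_{p-1})F(\bar q_p)}\,\one.
\]
The same computation with (\ref{eq:MAP}) shows that the limit is $\E\big[\prod_lZ(t_l)^{q_l}\big]$. Thus all joint moments of the $[0,1]$--valued process $Z_n^\gamma$ converge to those of $Z^\gamma$, and hence so do its finite--dimensional distributions.
\end{proof}

\subsection{Scaling limits of the position and of the absorption time}

The next statement does not assume $(\mathsf H)$, so that it can also serve in the solo regime.

\begin{prop}\label{prop:abs}
Suppose that $Z_n$ converges in distribution in $\D$ to a process $Z$ such that $I=\int_0^\infty Z(t)^\gamma\dd t<\infty$ a.s. Then \emph{(\ref{C1})} holds. Suppose moreover that some real function $f$, bounded from below, satisfies for all $j$
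\begin{equation}\label{eq:drift}
f(m,j)=O(m^\gamma)\ \text{ as }m\to\infty\qquad\text{and}\qquad\limsup_{m\to\infty}\Delta f(m,j)<0.
\end{equation}
Then \emph{(\ref{C2})} holds.
\end{prop}

\begin{proof}
The process $Z$ is non--increasing and $I<\infty$, so $Z(t)\to0$ a.s. By (\ref{eq:clock}), Lemma \ref{lem:lamperti} and the continuous mapping theorem,
\begin{equation}\label{eq:triple}
\big(Y_n,Z_n,\tau_n(t)\big)\cvd\big(Y,Z,\tau_Z(t)\big)\qquad\text{for every }t\geq0.
\end{equation}
This contains (\ref{C1}). Now assume (\ref{eq:drift}). After an affine change of $f$, we may suppose that $f\geq0$ and that, for some integer $R\geq1$, $\Delta f(m,j)\leq-1$ whenever $m>R$. Let $T=\inf\{k:X(k)\leq R\}$. Then $f(X(k\wedge T),J(k\wedge T))+k\wedge T$ is a supermartingale, so $\E_{m,j}[T]\leq f(m,j)$. As $T=0$ when $m=0$, there is a constant $C>0$ such that
\begin{equation}\label{eq:mean}
\E_{m,j}[T]\leq Cm^\gamma\qquad\text{for all }m\geq0\text{ and all }j.
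\end{equation}

\smallskip

\noindent$\bullet$ \emph{Moment bounds.} Let $\ell=\lceil2Cn^\gamma\rceil$. By (\ref{eq:mean}), $\pr_{m,j}(T>\ell)\leq1/2$ for all $m\leq n$ and all $j$. The Markov property gives $\pr_{n,i}(T>k\ell)\leq2^{-k}$, so each moment of $T/n^\gamma$ is bounded in $n$.

Next, $A_n-T$ is the absorption time of the chain restarted at time $T$ in the finite set $\{0,\ldots,R\}\times\{1,\ldots,\kappa\}$. A finite Markov chain enters a recurrent class after a time with geometric tails, and $X$, being non--increasing, is constant on each such class. So each moment of $A_n-T$ is bounded in $n$. Consequently, each moment of $A_n/n^\gamma$ is bounded in $n$.

\smallskip

\noindent$\bullet$ \emph{Convergence.} We compare $T$ with $N(t)$. By (\ref{eq:mean}) and the strong Markov property at $N(t)$,
\[
\E\big[(T-N(t))_+\big]\leq Cn^\gamma\,\E[Z_n(t)^\gamma].
\]
On the other hand $(N(t)-T)_+\leq tR^\gamma$, since each step after $T$ advances the clock $S$ by at least $R^{-\gamma}$. Recall that $\E[A_n-T]$ is bounded and that $N(t)=\lfloor n^\gamma\tau_n(t)\rfloor$. Hence, for $t$ outside the countable set of fixed jump times of $Z$,
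\[
\limsup_{n\to\infty}\E\Big[\Big|\frac{A_n}{n^\gamma}-\tau_n(t)\Big|\Big]\leq C\,\E[Z(t)^\gamma].
\]
As $t\to\infty$, the right--hand side tends to $0$ and $\tau_Z(t)\to I$ a.s. With (\ref{eq:triple}) and fact (c) of Section \ref{sec:facts}, this proves the convergence in distribution in (\ref{C2}). The moment bounds then show that the moments of $I$ are finite and are the limits of those of $A_n/n^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f(m,j)=\phi_\gamma(m,j)\,w$. By $(\mathsf H)$ and (\ref{eq:w}),
\[
m^{-\gamma}f(m,j)\to w_{c(j)}>0\qquad\text{and}\qquad\Delta f(m,j)\to\uu_{c(j)}F(\gamma)w=-1.
\]
So $f$ is bounded from below and satisfies (\ref{eq:drift}). Apply Propositions \ref{prop:Z} and \ref{prop:abs}.
\end{proof}

\section{Critical regime}\label{sec:cr}

\begin{mdframed}
\textbf{Hypothesis $(\mathsf H_{\mathrm{cr}})$.} (i) There are finite measures $\mu^{(j,l)}$ on $[0,1]$, $1\leq j,l\leq\kappa$, such that for every continuous $g:[0,1]\to\R$,
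\[
m^\gamma\sum_{k=0}^mg\Big(\frac km\Big)\Big(1-\frac km\one_{\{l=j\}}\Big)p_{m,j}(k,l)\cvm\int g\,\dd\mu^{(j,l)}.
\]
(ii) Call a type $j$ \emph{active} if $\mu^{(j,j)}\neq0$, or if $\mu^{(j,l)}([0,1))>0$ for some $l\neq j$. From every type, an active type can be reached by a path (possibly of length $0$) whose steps $j\to l$ satisfy $\mu^{(j,l)}((0,1])>0$.
\end{mdframed}

\noindent\textbf{The limiting process.} Consider the MAP with $\kappa$ types in which, for $l\neq j$, the measure $\lambda_{j,l}B_{j,l}$ is the image under $-\log$ of the restriction of $\mu^{(j,l)}$ to $(0,1]$, and
\[
\psi_j(q)=\psi_{\mu^{(j,j)}}(q)+\sum_{l\neq j}\mu^{(j,l)}(\{0\}).
\]
Its matrix exponent is
\[
F(q)_{j,j}=-\psi_{\mu^{(j,j)}}(q)-\sum_{l\neq j}\mu^{(j,l)}([0,1]),\qquad F(q)_{j,l}=\int x^q\,\mu^{(j,l)}(\dd x)\quad(l\neq j).
\]
It is non--degenerate by (ii): with positive probability, before time $1$, $K$ reaches an active type and $\xi$ then increases or is killed.

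\begin{thm}\label{th:cr}
Under $(\mathsf H_{\mathrm{cr}})$, both \emph{(\ref{C1})} and \emph{(\ref{C2})} hold for every initial type $i$, with this MAP started from type $i$.
\end{thm}

\begin{proof}
Take $d=\kappa$, $c(j)=j$ and $\phi_q(m,j)=m^q\uu_j$. For $l\neq j$, the $l$--th coordinate of $m^{\gamma-q}\Delta\phi_q(m,j)$ is
\[
m^\gamma\sum_k\Big(\frac km\Big)^qp_{m,j}(k,l),
\]
which tends to $F(q)_{j,l}$ by (i) with $g(x)=x^q$. The $j$--th coordinate is
\[
-m^\gamma\sum_k\Big(1-\Big(\frac km\Big)^q\Big)p_{m,j}(k,j)-m^\gamma\sum_{l\neq j}P_m(j,l),
\]
which tends to $F(q)_{j,j}$ by (i) with $g(x)=(1-x^q)/(1-x)$ and with $g=1$. So $(\mathsf H)$ holds and Theorem \ref{th:main} applies.
\end{proof}

\noindent\textbf{Remark.} The hypothesis of \cite[Theorem 3.1]{HS18} is stronger: the measures have no atom at $0$, and the paths in (ii) must end at a type $j$ with $\sum_l\mu^{(j,l)}((0,1))>0$. For (\ref{C2}), \cite[Theorem 3.2]{HS18} further requires this last inequality for every type.

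\section{Mixing regime}

Recall that a $\mathsf Q$--matrix is the generator of a continuous--time Markov chain on $\{1,\ldots,\kappa\}$.

\medskip

\begin{mdframed}
\textbf{Hypothesis $(\mathsf H_{\mathrm{mix}})$.} (i) There are finite measures $\mu^{(1)},\ldots,\mu^{(\kappa)}$ on $[0,1]$, not all zero, such that for every $j$ and every continuous $g:[0,1]\to\R$,
\[
m^\gamma\sum_{k=0}^mg\Big(\frac km\Big)\Big(1-\frac km\Big)\sum_{l=1}^\kappa p_{m,j}(k,l)\cvm\int g\,\dd\mu^{(j)}.
\]
(ii) For some $\beta\in[0,\gamma)$ and some irreducible $\mathsf Q$--matrix $Q$, we have $m^\beta(P_m-\Id)\to Q$.
\end{mdframed}

\noindent Let $\pi$ be the invariant probability of $Q$. Put $\psi_j=\psi_{\mu^{(j)}}$ and $\psi=\sum_j\pi_j\psi_j$.

\begin{thm}\label{th:mix}
Under $(\mathsf H_{\mathrm{mix}})$, both \emph{(\ref{C1})} and \emph{(\ref{C2})} hold for every initial type $i$, with $-\log Z$ a subordinator with Laplace exponent $\psi$.
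\end{thm}

\begin{proof}
We check $(\mathsf H)$ with $d=1$ and $F=-\psi$. The subordinator is non--degenerate because all the $\pi_j$ are positive and some $\mu^{(j)}$ is non--zero. Fix $q\geq\gamma$. By (i),
\begin{equation}\label{eq:pure}
m^\gamma\,\E_{m,j}\Big[1-\Big(\frac{X(1)}m\Big)^q\Big]\cvm\psi_j(q).
\end{equation}
By irreducibility, the kernel of $Q$ consists of the constant vectors. So its range has dimension $\kappa-1$, and therefore equals $\{v:\sum_j\pi_jv_j=0\}$. Hence there is $h\in\R^\kappa$ such that
\[
(Qh)_j=\psi_j(q)-\psi(q)\qquad\text{for all }j.
\]
Let $q'=q-\gamma+\beta\in[0,q)$ and $H(m,j)=m^{q'}h_j$, with $0^0=1$. Then
\begin{equation}\label{eq:corr}
m^{\gamma-q}\Delta H(m,j)=m^\beta\big((P_m-\Id)h\big)_j-m^\beta\,\E_{m,j}\Big[\Big(1-\Big(\frac{X(1)}m\Big)^{q'}\Big)h_{J(1)}\Big]\cvm(Qh)_j.
\end{equation}
Indeed, $0\leq1-x^{q'}\leq1-x^q$ on $[0,1]$, so the expectation is $O(m^{-\gamma})$ by (\ref{eq:pure}). Now set $\phi_q(m,j)=m^q+H(m,j)$. Then $m^{-q}\phi_q(m,j)\to1$ and, by (\ref{eq:pure}) and (\ref{eq:corr}),
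\[
m^{\gamma-q}\Delta\phi_q(m,j)\cvm-\psi_j(q)+(Qh)_j=-\psi(q).
\]
So $(\mathsf H)$ holds and Theorem \ref{th:main} applies.
\end{proof}

\noindent\textbf{Remark.} In \cite[Theorem 4.2]{HS18}, (\ref{C2}) is proved when every $\mu^{(j)}$ is non--zero. That restriction was first removed in \cite[Section 5.4]{HS21}, in the course of a study of multi--type Markov branching trees.

\section{Solo regime}

Here the hypothesis concerns only the transitions out of the initial type $i$.

\medskip

\begin{mdframed}
\textbf{Hypothesis $(\mathsf H_{\mathrm{sol}})$.} (i) There is a non--zero finite measure $\mu$ on $[0,1]$ such that for every continuous $g:[0,1]\to\R$,
\[
m^\gamma\sum_{k=0}^mg\Big(\frac km\Big)\Big(1-\frac km\Big)p_{m,i}(k,i)\cvm\int g\,\dd\mu.
\]
(ii) $1-P_m(i,i)=o(m^{-\gamma})$.
\end{mdframed}

\begin{thm}\label{th:sol}
Assume $(\mathsf H_{\mathrm{sol}})$ and let $-\log Z$ be a subordinator with Laplace exponent $\psi_\mu$. Then \emph{(\ref{C1})} holds. If moreover, for some $r\in[0,1)$ and all types $j$,
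\begin{equation}\label{eq:solo}
\liminf_{m\to\infty}m^\gamma\,\pr_{m,j}\big(X(1)\leq rm\big)>0,
\end{equation}
then \emph{(\ref{C2})} holds.
\end{thm}

\begin{proof}
Let $L=\inf\{k:J(k)\neq i\}$ and $\tilde X(k)=X(k)\one_{\{k<L\}}$. This is a non--increasing Markov chain with a single type. For $q>0$,
\[
m^\gamma\,\E_{m,i}\Big[1-\Big(\frac{\tilde X(1)}m\Big)^q\Big]=m^\gamma\sum_k\Big(1-\Big(\frac km\Big)^q\Big)p_{m,i}(k,i)+m^\gamma\big(1-P_m(i,i)\big)\cvm\psi_\mu(q).
\]
So $\tilde X$ satisfies $(\mathsf H)$ with $d=1$, $F=-\psi_\mu$ and $\phi_q(m)=m^q$. By Proposition \ref{prop:Z}, the associated process $\tilde Z_n$ converges in distribution to $Z$.

The clocks of $X$ and $\tilde X$ agree up to step $L$. Hence $Z_n=\tilde Z_n$ on $[0,S_L)$, while $0=\tilde Z_n\leq Z_n\leq X(L-1)/n$ afterwards. Also, $S_L\leq t$ forces $L\leq tn^\gamma$. So, for $t>0$ and $\veps\in(0,1)$,
\begin{align*}
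\pr\Big(\sup_{[0,t]}|Z_n-\tilde Z_n|>\veps\Big)&\leq\sum_{1\leq k\leq tn^\gamma}\pr\big(L=k,\ X(k-1)>\veps n\big)\\
&\leq tn^\gamma\max_{\veps n<m\leq n}\big(1-P_m(i,i)\big)\cvn0.
\end{align*}
Thus $Z_n$ converges in distribution to $Z$, and Proposition \ref{prop:abs} gives (\ref{C1}). Finally, $f(m,j)=m^\gamma$ satisfies
\[
\Delta f(m,j)\leq-(1-r^\gamma)\,m^\gamma\,\pr_{m,j}(X(1)\leq rm).
\]
So (\ref{eq:solo}) implies (\ref{eq:drift}), and the same proposition gives (\ref{C2}).
\end{proof}

\noindent\textbf{Remark.} In \cite[Theorem 5.1]{HS18}, the second process is printed as $Z_n(\lfloor n^\gamma\cdot\rfloor)$, and the exponent in (\ref{eq:solo}) as $-\gamma$. We read these as misprints. The process $Z_n$ is already rescaled, no chain satisfies (\ref{eq:solo}) with exponent $-\gamma$, and the remark following that theorem describes the condition as it is stated here.

\section{Appendix}

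\subsection{Standard facts on weak convergence}\label{sec:facts}

\begin{enumerate}
\item[(a)] We have $z_n\to z$ in $\D$ if and only if there are increasing homeomorphisms $\theta_n$ of $[0,\infty)$ such that $\theta_n\to\mathrm{id}$ uniformly and $z_n\circ\theta_n\to z$ locally uniformly \cite[Theorem 16.1]{Bill}. In that case $z_n(t)\to z(t)$ at every continuity point of $z$.

\item[(b)] \emph{Aldous' criterion} (\cite{Aldous}, \cite[Theorem 16.10]{Bill}). Let $W_n$ be c\`adl\`ag processes with values in $[0,1]$. Suppose that $W_n(\sigma_n+\delta_n)-W_n(\sigma_n)\to0$ in probability whenever $\delta_n\to0$ are positive constants and $\sigma_n$ are uniformly bounded stopping times of $W_n$, each taking finitely many values. Then $(W_n)$ is tight in $\D$. A tight sequence converges in distribution to a c\`adl\`ag process as soon as its finite--dimensional distributions do.

\item[(c)] Let $U_n,U_{n,t},U_t,U$ be random elements of a separable metric space. Suppose that $U_{n,t}\to U_t$ in distribution as $n\to\infty$, that $U_t\to U$ in distribution as $t\to\infty$ along some sequence, and that $\limsup_n\pr(\mathrm{dist}(U_n,U_{n,t})>\veps)\to0$ along this sequence for every $\veps>0$. Then $U_n\to U$ in distribution \cite[Theorem 3.2]{Bill}.
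\end{enumerate}

\subsection{Proof of Lemma \ref{lem:lamperti}}\label{sec:prooflamperti}

By (a), $z_n\to z$ almost everywhere, so $\tau_{z_n}\to\tau_z$ locally uniformly by dominated convergence.

Suppose now that $z(t)\to0$. Put $y_n=\Lambda z_n$ and $y=\Lambda z$, and take $\theta_n$ as in (a). Fix $\veps\in(0,1)$ and let $u=\inf\{t:z(t)\leq\veps\}<\infty$. On $[0,u)$ we have $z>\veps$ and, for large $n$, $z_n\circ\theta_n>\veps/2$. So $\tau_z$ and $\tau_{z_n}\circ\theta_n$ are continuous and strictly increasing on $[0,u]$. We can therefore define an increasing homeomorphism $\chi_n$ of $[0,\infty)$ by
\[
\chi_n(\tau_z(t))=\tau_{z_n}(\theta_n(t)),\qquad0\leq t\leq u,
\]
continued with slope $1$ after $\tau_z(u)$. Then $\chi_n\to\mathrm{id}$ uniformly. For $t\leq u$,
\[
(y_n\circ\chi_n-y)(\tau_z(t))=z_n(\theta_n(t))-z(t),
\]
so $y_n\circ\chi_n\to y$ uniformly on $[0,\tau_z(u)]$. Both functions are non--increasing and $y(\tau_z(u))=z(u)\leq\veps$, so after $\tau_z(u)$ they take values in $[0,\veps+o(1)]$. Thus
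\[
\limsup_{n\to\infty}\|y_n\circ\chi_n-y\|_\infty\leq\veps.
\]
Since $\veps$ is arbitrary, a diagonal argument and (a) give $y_n\to y$ in $\D$.\qed

\end{document}
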